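# A short proof of the Macedo–Savage theorem on truncated multicurrent algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macedo and Savage described the invariant polynomials and the regular orbits of $\mathfrak g\otimes\mathbb F[t_1,\dots,t_\ell]/(t_1^{\mu_1+1},\dots,t_\ell^{\mu_\ell+1})$ for semisimple $\mathfrak g$. We prove their whole theorem with three elementary lemmas, using no earlier result on current algebras and no induction on $\ell$. The proof works for every monomial ideal of finite codimension. It starts from two classical facts about $\mathfrak g$ itself, which an appendix derives from textbook results.

## 1. The theorem

Let $\mathbb F$ be an algebraically closed field of characteristic zero, and let $\mathfrak a$ be a finite-dimensional Lie algebra over $\mathbb F$. An element $x\in\mathfrak a$ is *regular* if its centralizer $\mathfrak a^x$ has minimal dimension. A polynomial function $P\in\mathbb F[\mathfrak a]=S(\mathfrak a^*)$ is *invariant* if
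$$dP_x([z,x])=0\qquad\text{for all }x,z\in\mathfrak a .$$
The invariants form the algebra $\mathbb F[\mathfrak a]^{\mathfrak a}$.

Orbits and conjugacy refer to the adjoint group, which is generated by the automorphisms $\exp(\operatorname{ad}z)$ with $\operatorname{ad}z$ nilpotent. Invariants are constant on orbits, because the polynomial $s\mapsto P(\exp(s\operatorname{ad}z)x)$ has derivative zero.

Let $\mathfrak g$ be a semisimple Lie algebra of rank $r$. Then $\dim\mathfrak g^x\ge r$ for all $x$, with equality exactly for regular $x$. Fix a principal $\mathfrak{sl}_2$-triple $(e,h,f)$, so that $\dim\mathfrak g^e=\dim\mathfrak g^f=r$.

Let $I\subset\mathbb F[t_1,\dots,t_\ell]$ be a proper ideal of finite codimension generated by monomials. The quotient algebra $A$ has the basis $(t^\omega)_{\omega\in\Omega}$, where $\Omega=\{\omega\in\mathbb N^\ell: t^\omega\notin I\}$. Identify $\mathfrak g$ with $\mathfrak g\otimes1$, and put
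$$N=\dim A,\qquad L=\mathfrak g\otimes A,\qquad V=\mathfrak g^f\otimes A,\qquad \mathcal S=e+V .$$

In a basis of $\mathfrak g$, an element $X\in L$ has coordinates in $A$. We can therefore evaluate any $p\in\mathbb F[\mathfrak g]$ at $X$ and obtain an element of $A$. Define $p_\omega\in\mathbb F[L]$ by
$$p(X)=\sum_{\omega\in\Omega}p_\omega(X)\,t^\omega .$$

**Theorem.**

**(a)** *Restriction $\mathbb F[L]^L\to\mathbb F[\mathcal S]$ is an isomorphism of algebras.*

**(b)** *Let $p^{(1)},\dots,p^{(r)}$ be algebraically independent generators of $\mathbb F[\mathfrak g]^{\mathfrak g}$. Then the $p^{(j)}_\omega$, for $1\le j\le r$ and $\omega\in\Omega$, are algebraically independent generators of $\mathbb F[L]^L$.*

**(c)** *The orbit of every regular element of $L$ meets $\mathcal S$ in exactly one point. The intersection is transversal: $L=V\oplus[L,X]$ for all $X\in\mathcal S$.*

For $I=(t_1^{\mu_1+1},\dots,t_\ell^{\mu_\ell+1})$ this is the main theorem of Macedo and Savage [MS, Theorem 5.4].

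## 2. Earlier proofs, and what is new

Takiff [T] found the invariants for $A=\mathbb F[t]/(t^2)$. Raïs and Tauvel [RT, Théorème 4.5] proved the theorem for $\ell=1$. Eisenbud and Frenkel [EF] give another proof of (b) for $\ell=1$, using jets of smooth morphisms.

I know of two proofs for general $\ell$. Both rest on Kostant's results [K] for $\mathfrak g$.

* **Macedo and Savage [MS]** construct invariants on the dual of $L$ by tracking truncation errors in a group algebra, and transfer them to $L$ by a bilinear form. By induction on $\ell$ they import two results of [RT]: a criterion for algebraic independence (Lemme 3.3), and the description of the index and the regular elements (Théorème 2.8). Their proof of (a) and (b) passes through the conjugacy statement in (c).

* **Panyushev and Yakimova [PY, §2]** give a shorter proof of (b), which also covers many non-reductive Lie algebras. They iterate a one-variable theorem. Its proof uses the Raïs–Tauvel invariants and the independence of their differentials outside codimension two. It then applies either an algebraic-closedness theorem [PPY, Theorem 1.1] or Igusa's lemma. This argument does not address (a) or (c).

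The contribution of this note is a simpler proof of all three parts. There are two main simplifications.

1. **Parts (a) and (b) need no orbit geometry.** Surjectivity and algebraic independence follow by substituting elements of $A$ into polynomial identities. Injectivity follows by inspecting one Taylor term at $e$ (Lemma 1). No group action, bilinear form, index formula or codimension estimate on $L$ is involved.

2. **An explicit diagonalization replaces the Raïs–Tauvel regularity theorem.** Part (c) requires that a regular element of $L$ have a regular constant term. We obtain this in all variables at once, by writing $\operatorname{ad}X$ as a limit of direct sums of adjoint operators of $\mathfrak g$ (Lemma 2).

Several ingredients have precedents. Evaluating invariants on $A$-valued points is the construction of [RT] and [EF]. Lemma 1 is an infinitesimal form of the usual argument that the conjugates of a transversal are dense; lowest terms of invariants at $e$ are also used in [PPY]. The deformation in Lemma 2 is an operator form of Hartshorne's deformation of a monomial ideal [H]. For $\ell=1$, the inequality in Lemma 2 is a case of [M, Theorem 1.4], where it is deduced from the Raïs–Tauvel theorem. Lemma 3 is the standard elimination argument of Kostant and Drinfeld–Sokolov [DS], applied to a suitable grading; compare [MS, Proposition 5.2].

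### The classical input

Let $\mathfrak g_k$ be the $k$-eigenspace of $\operatorname{ad}h$, for $k\in\mathbb Z$. The representation theory of $\mathfrak{sl}_2$ gives
$$\mathfrak g^f\subset\mathfrak g_{\le0},\qquad \mathfrak g_k=(\mathfrak g^f\cap\mathfrak g_k)\oplus[\mathfrak g_{k-2},e]. \tag{1}$$
In particular, $L=V\oplus[L,e]$.

We use two facts about $\mathfrak g$, contained in [K, Theorems 7 and 8].

**(K1)** Restriction $\mathbb F[\mathfrak g]^{\mathfrak g}\to\mathbb F[e+\mathfrak g^f]$ is an isomorphism.

**(K2)** Every regular element of $\mathfrak g$ is conjugate to an element of $e+\mathfrak g_{\le0}$.

Macedo and Savage also assume these facts. A reader who accepts them needs only Sections 3 and 4. For completeness, the appendix proves both.

## 3. The invariants: proof of (a) and (b)

**Lemma 1.** *An invariant $P\in\mathbb F[L]^L$ that vanishes on $\mathcal S$ is zero.*

*Proof.* Suppose $P\neq0$. Let $Q$ be the lowest nonzero homogeneous component of the polynomial $Y\mapsto P(e+Y)$, and let $k$ be its degree. This polynomial vanishes on the linear subspace $V$, so $Q$ vanishes on $V$ and $k\ge1$.

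For fixed $Z\in L$, invariance gives
$$dP_{e+Y}\big([Z,e]+[Z,Y]\big)=0 .$$
The part of degree $k-1$ in $Y$ is $dQ_Y([Z,e])=0$. Hence $Q$ is unchanged under translation by $[L,e]$. Since $L=V\oplus[L,e]$ and $Q$ vanishes on $V$, we get $Q=0$, a contradiction. ∎

*Proof of (a) and (b).* An identity between polynomials with coefficients in $\mathbb F$ remains true when the variables take values in $A$. We use this twice.

First, invariance of $p\in\mathbb F[\mathfrak g]$ means that
$$p(x+s[z,x])=p(x)+s^2q(x,z,s)$$
for some polynomial $q$. Substitute $X,Z\in L$ for $x,z$, keep $s\in\mathbb F$, and take the coefficient of $t^\omega$. This shows that each $p_\omega$ is invariant.

Second, (K1) says that the map
$$\mathfrak g^f\to\mathbb F^r,\qquad v\mapsto\big(p^{(1)}(e+v),\dots,p^{(r)}(e+v)\big)$$
has a polynomial inverse. The same formulas give mutually inverse maps between $V=\mathfrak g^f\otimes A$ and $A^r$, and these maps are polynomial over $\mathbb F$. In the basis $(t^\omega)$, the components of the map $V\to A^r$ are $v\mapsto p^{(j)}_\omega(e+v)$. So the restrictions of the $p^{(j)}_\omega$ are algebraically independent generators of $\mathbb F[\mathcal S]$.

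Thus restriction $\mathbb F[L]^L\to\mathbb F[\mathcal S]$ is surjective. It is injective by Lemma 1. Both (a) and (b) follow. ∎

## 4. The orbits: proof of (c)

For $X=\sum_{\omega\in\Omega}x_\omega\otimes t^\omega\in L$ and $a\in\mathbb F^\ell$, put $X(a)=\sum_{\omega\in\Omega}a^\omega x_\omega\in\mathfrak g$. Thus $X(0)$ is the constant term of $X$.

**Lemma 2.** *For every $X\in L$,*
$$\dim L^X\ \ge\ \dim\mathfrak g^{X(0)}+(N-1)r .$$

*Proof.* The derivation $t_i\,\partial/\partial t_i$ preserves the monomial ideal $I$, so it acts on $A$. For $c\in\mathbb F$, define operators on $A$ and on $L$ by
$$T_i=t_i+c\,t_i\frac{\partial}{\partial t_i},\qquad D(c)=\sum_{\omega\in\Omega}\operatorname{ad}x_\omega\otimes T_1^{\omega_1}\cdots T_\ell^{\omega_\ell}.$$
Then $D(c)$ depends polynomially on $c$, and $D(0)=\operatorname{ad}X$.

Let $c\ne0$. The $t_i$ are nilpotent in $A$, so $w=\exp\big(-(t_1+\dots+t_\ell)/c\big)$ is a well-defined unit. Hence $(wt^\alpha)_{\alpha\in\Omega}$ is a basis of $A$. The Leibniz rule gives
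$$T_i(wt^\alpha)=t_iwt^\alpha-t_iwt^\alpha+c\alpha_i\,wt^\alpha=c\alpha_i\,wt^\alpha .$$
Therefore $D(c)$ acts on the summand $\mathfrak g\otimes wt^\alpha$ as $\operatorname{ad}X(c\alpha)$, and
$$\dim\ker D(c)=\sum_{\alpha\in\Omega}\dim\mathfrak g^{X(c\alpha)}\ \ge\ \dim\mathfrak g^{X(0)}+(N-1)r .$$

This bound says that all minors of $D(c)$ of a certain fixed size vanish. They are polynomials in $c$ that vanish for all $c\ne0$, so they also vanish at $c=0$. ∎

Let $m$ be the largest eigenvalue of $\operatorname{ad}h$ on $\mathfrak g$. Grade the Lie algebra $L=\bigoplus_kL_k$ by giving $\mathfrak g_k\otimes t^\omega$ the degree $k-m(\omega_1+\dots+\omega_\ell)$. This choice ensures that
$$X-X(0)\in L_{\le0}\qquad\text{for every }X\in L. \tag{2}$$
We have $e\in L_2$, and (1) gives
$$V\subset L_{\le0},\qquad L_k\subset V+[L_{k-2},e]. \tag{3}$$

**Lemma 3.** *Let $X\in e+L_{\le0}$. Then* (i) $L=V+[L,X]$, *and* (ii) *$X$ is conjugate to an element of $\mathcal S$.*

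*Proof.* For $Z\in L_{k-2}$ we have $[Z,X]\equiv[Z,e]$ modulo $L_{<k}$. So (3) gives $L_k\subset V+[L,X]+L_{<k}$. Part (i) follows by ascending induction on $k$.

For (ii), suppose that $X\in\mathcal S+L_{\le k}$ with $k\le0$. Initially this holds with $k=0$. If $Z\in L_{k-2}$, then $\operatorname{ad}Z$ lowers degrees. It is therefore nilpotent, and
$$\exp(\operatorname{ad}Z)X\equiv X+[Z,e]\pmod{L_{<k}} .$$
By (3), we can choose $Z$ so that this conjugate lies in $\mathcal S+L_{\le k-1}$, which is still contained in $e+L_{\le0}$. Repeat until $L_{\le k}=0$. ∎

*Proof of (c).*

*Existence.* Let $X\in L$ be regular. Then $\dim L^X\le\dim L^e=rN$, since $L^e=\mathfrak g^e\otimes A$. By Lemma 2, $X(0)$ is regular in $\mathfrak g$. The adjoint group of $\mathfrak g$ acts on $L$ by elements of the adjoint group of $L$. By (K2) and (2), it moves $X$ into $e+L_{\le0}$. Lemma 3(ii) then moves $X$ into $\mathcal S$.

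*Uniqueness.* Invariants are constant on orbits, and by (a) they separate the points of $\mathcal S$.

*Transversality.* Let $X\in\mathcal S$. Lemma 3(i) gives $L=V+[L,X]$. By Lemma 2, the codimension of $[L,X]$ is $\dim L^X\ge rN=\dim V$. So the sum is direct. ∎

This completes the proof of the theorem.

**Remark.** Section 3 does not use the monomial presentation of $A$. Parts (a) and (b) therefore hold for every finite-dimensional commutative unital $\mathbb F$-algebra, with any basis in place of $(t^\omega)$.

## Appendix. Proofs of (K1) and (K2)

Lemmas 1 and 3 use neither (K1) nor (K2), so we may apply them here with $A=\mathbb F$. The arguments below are versions of standard ones going back to [K]. Besides basic structure theory, they use two textbook results.

* **Chevalley's theorem** [D, Theorem 7.3.8]. The algebra $\mathbb F[\mathfrak g]^{\mathfrak g}$ has $r$ algebraically independent homogeneous generators $p^{(j)}$. Their degrees $d_j$ satisfy $\sum_j2d_j=\dim\mathfrak g+r$.
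* **Conjugacy of regular nilpotent elements** [B, Ch. VIII, §11, no. 4]. In a semisimple Lie algebra over $\mathbb F$, all regular nilpotent elements are conjugate.

*Proof of (K1).* Injectivity is Lemma 1. For surjectivity, choose a basis $u_1,\dots,u_r$ of $\mathfrak g^f$ with $[h,u_i]=-\lambda_iu_i$. By $\mathfrak{sl}_2$-theory, $\lambda_i\ge0$ and $\sum_i(\lambda_i+1)=\dim\mathfrak g$.

Put $x=e+\sum_iz_iu_i$ and $q_j(z)=p^{(j)}(x)$, and give $z_i$ the weight $\lambda_i+2$. We have $2x-[h,x]=\sum_i(\lambda_i+2)z_iu_i$. Euler's identity and invariance give
$$\sum_i(\lambda_i+2)z_i\frac{\partial q_j}{\partial z_i}=dp^{(j)}_x\big(2x-[h,x]\big)=2d_j\,q_j .$$
So $q_j$ is homogeneous of weight $2d_j$.

By Lemma 1 the $q_j$ are algebraically independent, so their Jacobian determinant is nonzero. Its weight is $\sum_j2d_j-\sum_i(\lambda_i+2)=0$, so it is a nonzero constant. Hence the linear parts of the $q_j$ span all linear forms. Taking components of weight $\lambda_i+2$, we see that $z_i$ is a linear combination of the $q_j$ plus a polynomial in variables of smaller weight. By induction on the weight, every $z_i$ lies in $\mathbb F[q_1,\dots,q_r]$. ∎

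*Proof of (K2).* Let $s+n$ be the Jordan decomposition of a regular element. After conjugation, $s$ lies in a Cartan subalgebra containing $h$, so $s\in\mathfrak g_0$. It suffices to show that $s+n$ is conjugate to $s+e$. By Lemma 3(i), $[\mathfrak g,s+e]$ has codimension at most $r$, so $s+e$ is regular.

Since $\operatorname{ad}s$ is semisimple and preserves each $\mathfrak g_k$, we have $\mathfrak g_k=(\mathfrak g^s\cap\mathfrak g_k)\oplus[\mathfrak g_k,s]$. For $y\in s+\mathfrak g_{>0}$ and $z\in\mathfrak g_k$ with $k\ge1$,
$$\exp(\operatorname{ad}z)y\equiv y+[z,s]\pmod{\mathfrak g_{>k}} .$$
Choosing $z$ successively for $k=1,2,\dots$, we conjugate $s+e$ to an element $s+n'$ with $n'\in\mathfrak g^s\cap\mathfrak g_{>0}$.

The algebra $\mathfrak g^s$ is reductive of rank $r$, and $n,n'$ are nilpotent elements of its derived algebra. Their centralizers in $\mathfrak g^s$ are $\mathfrak g^{s+n}$ and $\mathfrak g^{s+n'}$, both of dimension $r$. So $n$ and $n'$ are regular nilpotent elements of $[\mathfrak g^s,\mathfrak g^s]$, and they are conjugate in that algebra. The conjugating exponentials extend to $\mathfrak g$ and fix $s$. Hence $s+n$ is conjugate to $s+n'$, and so to $s+e$. ∎
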